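\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{thma*}{Theorem A}
\newtheorem*{thmb*}{Theorem B}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\DeclareMathOperator{\adim}{adim}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbf E}
\newcommand{\e}{\mathrm e}
\newcommand{\calH}{\mathcal H}
\newcommand{\calP}{\mathcal P}
\newcommand{\calT}{\mathcal T}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
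\newcommand{\saw}[1]{(\!(#1)\!)}
\newcommand{\defi}{\textsf}
\def\phi{\varphi}

\begin{document}

\title{On the set of arithmetic dimensions of triangle groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The arithmetic dimension of a hyperbolic triangle group is the dimension of the quaternionic Shimura variety on which its curve lies. Nugent and Voight conjectured that every positive integer is an arithmetic dimension. We show that this fails for almost all odd integers: the number of odd arithmetic dimensions up to $x$ has exact order $x(\log\log x)^2/\log x$. We also show that parity is the only congruence obstruction: in every arithmetic progression of even integers, the arithmetic dimensions have lower relative density at least $1/8$.
\end{abstract}

\maketitle

Triangle groups have served as the basic examples of Fuchsian groups since the work of Schwarz and Fricke. Call a triple $(a,b,c)$ with entries in $\Z_{\geq2}\cup\{\infty\}$ \defi{hyperbolic} if $1/a+1/b+1/c<1$. Such a triple determines a tessellation of the hyperbolic plane $\calH$ by triangles with angles $\pi/a,\pi/b,\pi/c$, and with it a triangle group $\Delta(a,b,c)$. The invariant quaternion algebra $A$ of this group is defined over a totally real field $E$. Following Nugent and Voight \cite{NV}, we call the number of real places of $E$ that split $A$ the \defi{arithmetic dimension} $\adim(a,b,c)$. It counts the Galois conjugates of the triangle that are again hyperbolic. It is also the dimension of the Shimura variety that receives the modular embedding of Cohen--Wolfart \cite{CW}.

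In this article we ask which dimensions occur. Write $\calT(r)$ for the set of hyperbolic triples, up to order, of arithmetic dimension $r$. Takeuchi \cite{Takeuchi} found the $85$ members of $\calT(1)$. Nugent and Voight proved that every $\calT(r)$ is finite and computed these sets for $r\leq15$. They observed that $\#\calT(r)$ appears to be sensitive to the prime factors of $r$, and they conjectured that $\calT(r)$ is never empty. Since then, McMullen \cite{McMullen} has explained the finiteness by equidistribution, and Belolipetsky--Cosac--D\'oria--Teixeira Paula \cite{BCDT} have placed it in the setting of semi-arithmetic groups. At the opposite extreme, Calegari--Chen \cite{CC} classified the compact triples for which every real place splits, settling a question of Waterman--Maclachlan \cite{WM}. As far as we know, the conjecture has remained open.

Our first result disproves it. Let $m$ be the least common multiple of the finite entries of $(a,b,c)$.

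\begin{thma*}
If $\adim(a,b,c)$ is odd, then at most three odd primes divide $m$. As $x\to\infty$,
\[ \#\{r\leq x: r\text{ odd},\ \calT(r)\neq\emptyset\}\ \asymp\ \sum_{r\leq x,\ r\text{ odd}}\#\calT(r)\ \asymp\ \frac{x(\log\log x)^2}{\log x}. \]
In particular, $\calT(r)$ is empty for almost all odd $r$.
\end{thma*}

The even integers are much harder. The arithmetic dimension is roughly a rational multiple of $\phi(m)$, and the values of Euler's function have density zero, so one might expect the arithmetic dimensions to have density zero too. Our main result is that they do not.

\begin{thmb*}
Let $Q\geq2$ and $r_0$ be even integers. Then
\[ \liminf_{x\to\infty}\ \frac Qx\,\#\{r\leq x: r\equiv r_0\ (\mathrm{mod}\ Q),\ \calT(r)\neq\emptyset\}\ \geq\ \frac18. \]
This holds already for the compact triples of the form $(2,b,c)$.
\end{thmb*}

So the set of arithmetic dimensions has lower density at least $1/16$ and upper density at most $1/2$. It contains a positive proportion of an arithmetic progression if and only if the progression contains an even number. The factor $8$ is lost in a single application of the upper bound sieve for prime pairs, and we cannot remove it. Our proof of Theorem A does not name a particular $r$ with $\calT(r)=\emptyset$.

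The parity law comes from Hilbert reciprocity (section 2). For Theorem B we use the second moment method of Romanoff \cite{Romanoff}. We write $\adim(2,b,c)$ as a main term plus an alternating sum of Dedekind-type sums, indexed by the divisors of $bc$ (section 3). To have enough triples, we must let $bc$ have about $\log\log x$ prime factors. The difficulty is then to show that this long alternating sum is equidistributed to every modulus $g\geq3$ in a wide range. For a fixed group, results of this type follow from the spectral theory of twisted Laplacians, as in Vardi \cite{Vardi}, Nordentoft--Constantinescu \cite{NC}, and L\"ageler \cite{Lageler}. Our level grows quickly, and we know of no suitable spectral gap there. Instead, we view the alternating sum as an iterated difference, as in the uniformity norms of Gowers \cite{Gowers}, and exchange the differencing directions for ones where a gap can be proved (sections 4 and 5). Theorem B is proved in section 6, and the lower bound of Theorem A in section 7.

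\section{Background and notation}

This section collects the facts that we quote from the literature.

Let $\zeta_n=\exp(2\pi i/n)$ and $\lambda_n=\zeta_n+\zeta_n^{-1}$, with $\lambda_\infty=2$. Then $E=\Q(\lambda_a,\lambda_b,\lambda_c,\lambda_{2a}\lambda_{2b}\lambda_{2c})$. An automorphism of $\Q(\zeta_m)$ that fixes $\lambda_a,\lambda_b,\lambda_c$ is determined by three signs, so
\begin{equation}\label{eq:degree}
\phi(m)\text{ divides }8[E:\Q].
\end{equation}
If some entry is infinite, then $A$ is split and $\adim(a,b,c)=[E:\Q]$. Otherwise the triple is \defi{compact}, and for any ordering of it with $b,c\geq3$ we have
\begin{equation}\label{eq:symbol}
A\simeq\left(\frac{\lambda_b^2-4,\ (\lambda_b+2)(\lambda_c+2)\beta}{E}\right)
\end{equation}
by \cite[\S1]{NV} or \cite[\S3.6]{MR}, where
\begin{equation}\label{eq:beta}
\beta=\lambda_a+\lambda_b+\lambda_c+\lambda_{2a}\lambda_{2b}\lambda_{2c}+2=\prod_{\pm,\pm}2\cos\frac\pi2\Bigl(\frac1a\pm\frac1b\pm\frac1c\Bigr).
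\end{equation}
A real place splits $A$ exactly when $\beta$ is positive there.

McMullen \cite{McMullen} considers the proportion of spherical triangles in the Galois orbit of a rational triangle, and he proves that $1$ is an isolated value of this proportion. Hence, uniformly over all hyperbolic triples,
\begin{equation}\label{eq:mcmullen}
\adim(a,b,c)\gg[E:\Q].
\end{equation}

Throughout, $x$ is large and $s=\log\log x$. The letters $p,q,\ell$ denote primes, and $C,\kappa$ denote positive absolute constants that may change from line to line. We write $\omega(n)$ and $\Omega(n)$ for the number of prime factors of $n$ without and with multiplicity. Let $\la y\ra$ be $y$ minus the nearest integer, and let $\saw y=y-\lfloor y\rfloor-1/2$, with $\saw y=0$ for $y\in\Z$. Put $\e(y)=\exp(2\pi iy)$. If $y\in\Q$ has denominator prime to $g$, put $\e_g(y)=\e(y'/g)$, where $y'\in\Z$ and $y'\equiv y\pmod g$.

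We use the large sieve, the Bombieri--Vinogradov theorem, Selberg's sieve, and the fundamental lemma in their usual forms \cite{IK}. The Brun--Titchmarsh inequality gives
\begin{equation}\label{eq:BT}
\sum_{\substack{V<\ell\leq x\\ \ell\equiv u\ (d)}}\frac1\ell\ll\frac1V+\frac s{\phi(d)},\qquad \sum_{\substack{\ell\leq x\\ \ell\equiv 1\ (d)}}\frac1\ell\ll\frac s{\phi(d)}.
\end{equation}
Let $W=\prod_{p\leq\log x}p$, so that $W/\phi(W)\ll s$.

\begin{lem}\label{lem:sieve}
Consider two nonproportional integral linear forms in a variable $j$, with positive leading coefficients of size $x^{o(1)}$ and constant terms $O(x)$. Let $\varrho$ be the density of the $j$ for which both values are prime to $W$, and let $X=x^{1-o(1)}$. Then the number of $j\in[0,X]$ for which both values are primes greater than $x^{1/2}$ is at most
\[ (8+o(1))\,\varrho\,\Bigl(\frac W{\phi(W)}\Bigr)^2\frac X{\log^2x}. \]
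\end{lem}

\begin{proof}
If the product of the forms has a fixed prime divisor, there is no such $j$. Otherwise \cite[Theorem 5.7]{HR} gives this bound with the full singular series in place of $\varrho(W/\phi(W))^2$. The factor of that series at a prime $p>\log x$ is at most $1$ unless $p$ divides the determinant or a leading coefficient. There are $o(\log x)$ such primes, and together they contribute $1+o(1)$.
\end{proof}

\section{Parity}

We begin with the finite ramification of $A$, which controls the arithmetic dimension modulo $2$.

\begin{lem}\label{lem:ram}
Let $(a,b,c)$ be compact, and let $p$ be a prime.
\begin{enumerate}
\item[(a)] If an odd prime $p'\neq p$ divides $m$, then $A$ ramifies at all of the primes of $E$ above $p$ or at none.
\item[(b)] If odd primes $p',p''\neq p$ divide $m$ and no entry is divisible by both, then $A$ ramifies at no prime above $p$.
\end{enumerate}
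\end{lem}

\begin{proof}
Order the triple so that $p'\mid b$ and $c\geq3$. The quadratic extension $E(\sqrt{\lambda_b^2-4})=E(\zeta_b)$ equals $E(\zeta_{p'})$, so it is unramified above $p$. By \eqref{eq:symbol}, $A$ ramifies at $\mathfrak p\mid p$ if and only if $\mathfrak p$ is inert in this extension and $(\lambda_b+2)(\lambda_c+2)\beta$ has odd valuation at $\mathfrak p$. The first condition does not depend on $\mathfrak p$, since $E(\zeta_b)$ is abelian over $\Q$. By \eqref{eq:beta}, the element in the second condition is a root of unity times a product of factors $1+\zeta$, where $\zeta$ is one of $\zeta_b$, $\zeta_c$, $\zeta_{2a}\zeta_{2b}^{\pm1}\zeta_{2c}^{\pm1}$. Each such factor generates a Galois-stable ideal. This proves (a).

For (b), we may take $p''\mid c$. One of $p',p''$ divides exactly one entry. So each $\zeta$ above has order divisible by $p'$ or $p''$, and $1+\zeta$ is prime to $p$.
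\end{proof}

\begin{thm}\label{thm:parity}
If four distinct odd primes divide $m$, then $\adim(a,b,c)$ is even. If $a,b,c$ are distinct primes congruent to $3$ modulo $4$, then $\adim(a,b,c)$ is odd.
\end{thm}

\begin{proof}
By Hilbert reciprocity, $\adim(a,b,c)$ has the parity of $[E:\Q]$ plus the number of finite primes at which $A$ ramifies.

Suppose that four odd primes divide $m$. Then $[E:\Q]$ is even by \eqref{eq:degree}. Suppose that $A$ ramifies at a prime above $p$, so that the triple is compact. Choose three odd primes $p_1,p_2,p_3\neq p$ dividing $m$. By Lemma \ref{lem:ram}(b), each product $p_ip_j$ with $i\neq j$ divides an entry, so $\lambda_{p_ip_j}\in E$. The even quadratic characters modulo $p_1p_2p_3$ form a group of rank at least $2$, generated by characters whose conductors have at most two prime factors. Hence $E$ contains a biquadratic field unramified at $p$. The decomposition group of $p$ in that field is cyclic, so the number of primes above $p$ is even there, and therefore in $E$. By Lemma \ref{lem:ram}(a), $A$ ramifies at all of them. The first assertion follows.

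In the second case, $E=\Q(\lambda_a,\lambda_b,\lambda_c)$ has odd degree, and Lemma \ref{lem:ram}(b) applies to every $p$.
\end{proof}

\begin{cor}\label{cor:upper}
The number of triples whose arithmetic dimension is odd and at most $x$ is $O(xs^2/\log x)$.
\end{cor}

\begin{proof}
For such a triple $\omega(m)\leq4$, so $m\ll\phi(m)\ll x$ by \eqref{eq:degree} and \eqref{eq:mcmullen}. Write $m=m_1m_2$, where $m_2$ is the product of the odd primes that divide $m$ exactly once. Each $m$ arises from $O(m_1^{1/10})$ triples, by the divisor bound. Since $\omega(m_2)\leq3$, there are $O(xs^2/(m_1\log x))$ choices of $m_2$ if $m_1\leq x^{1/2}$, and $O(x/m_1)$ in any case. Finally, $\sum m_1^{-2/3}$ converges.
\end{proof}

This already disproves the conjecture.

\section{Lattice points and modular symbols}

In this section we give a formula for $\adim(2,b,c)$ and relate its error term to characters of congruence groups. For $y=u/v$ in lowest terms with $v>0$ odd, let
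\[ S(y)=\sum_{0<j<v/2}\la jy\ra. \]
The function $S$ is odd and has period $1$. For odd $b$ and $n$ prime to $b$, put $S_b(n)=\sum_{v\mid b}\mu(b/v)S(n/v)$.

\begin{lem}\label{lem:formula}
If $(2,b,c)$ is hyperbolic and $bc$ is odd and squarefree, then
\[ \adim(2,b,c)=\frac{\phi(bc)(b+\mu(b))}{8b}+\sum_{d\mid c}\mu(c/d)S_b(d). \]
\end{lem}

\begin{proof}
Here $E=\Q(\lambda_b,\lambda_c)$ and $\beta=\lambda_b+\lambda_c$. So we must count the pairs of positive reduced fractions $j/b$, $k/c$ with sum less than $1/2$. For $v\mid b$ and $d\mid c$, the number of all pairs $j,k\geq1$ with $j/v+k/d<1/2$ is
\[ \sum_{0<j<v/2}\Bigl\lfloor\frac d2-\frac{dj}v\Bigr\rfloor=\frac{(v-1)^2}{8v}\,d-\frac{v-1}4+S(d/v). \]
Now apply M\"obius inversion in $v$ and in $d$.
\end{proof}

\begin{lem}\label{lem:size}
Let $v>1$ be odd. The mean of $|S(u/v)|$ over $u\in(\Z/v\Z)^\times$ is $O(\log^3v)$. If $u$ is positive, odd, and prime to $v$, then $S(u/v)=v/(8u)+O(u)$.
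\end{lem}

\begin{proof}
The inequalities of Koksma and Erd\H os--Tur\'an give $S(u/v)\ll1+\sum_{0<h<v}h^{-1}|\la hu/v\ra|^{-1}$, and the mean of $|\la hu/v\ra|^{-1}$ is $O(\log^2v)$. For the second assertion, $S(u/v)/v$ is a Riemann sum for $\int_0^{1/2}\la uy\ra\,dy=1/(8u)$, and the integrand has variation $O(u)$.
\end{proof}

Put $\psi(y)=4S(2y)+y$. The next lemma is a form of the classical transformation law for the logarithm of the modular $\lambda$-function.

\begin{lem}\label{lem:symbol}
The function $\psi$ is integer-valued, and there is a homomorphism $\Theta\colon\Gamma_0(4)\to\Z$ such that $\psi(\gamma y)=\psi(y)+\Theta(\gamma)$ for all $y$ with odd denominator.
\end{lem}

\begin{proof}
For $u,v>0$, integration by parts gives
\[ S(2u/v)=\int_0^{1/2}\la2uy\ra\,d\lfloor vy\rfloor=\int_0^{1/2}\saw{vy}\,d\la2uy\ra=-\frac u{4v}-\sum_{j=1}^u\saw{(2j-1)v/4u}. \]
Thus $\psi(u/v)=-4\sum_{j=1}^u\saw{(2j-1)v/4u}$. Both sides are odd in $v$, so this holds for negative $v$ as well. The right side has period $4u$ in $v$, whence $\psi(y/(4y+1))=\psi(y)$. Also $\psi(y+1)=\psi(y)+1$ and $\psi(0)=0$. These two substitutions generate $\Gamma_0(4)/\{\pm1\}$, which acts transitively on the rationals with odd denominator.
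\end{proof}

Let $P=\sum c_d[d]$ be a finite formal sum with $c_d\in\Z$ and $d\in\Z_{\geq1}$. We multiply such sums by the rule $[d][d']=[dd']$, and we put $\Lambda(P)=\sum c_dd$; this is multiplicative in $P$. For squarefree $N$, let $P_N=\prod_{\ell\mid N}([\ell]-1)$.

Fix $g\geq3$ and $t$ prime to $g$. For $y$ with denominator prime to $2g$, define
\begin{equation}\label{eq:Phi}
\Phi_P(y)=\e_g\Bigl(t\sum c_dS(2dy)\Bigr)=\e_{4g}\Bigl(t\sum c_d\psi(dy)\Bigr)\,\e_{4g}\bigl(-t\Lambda(P)y\bigr).
\end{equation}
Let $D_d=\operatorname{diag}(d,1)$, and suppose that every $d$ occurring in $P$ divides $L$. When $y$ is replaced by $\gamma y$ with $\gamma\in\Gamma_0(4L)$, the first factor on the right of \eqref{eq:Phi} is multiplied by the character
\[ \chi_P(\gamma)=\e_{4g}\Bigl(t\sum c_d\Theta(D_d\gamma D_d^{-1})\Bigr). \]
We call a representation \defi{congruence} if it is trivial on some congruence subgroup. The following statement, in the spirit of Ihara's lemma, is where $g=2$ parts from the other moduli.

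\begin{lem}\label{lem:noncong}
If $P=\prod_{j=1}^k([d_j]-1)$ with all $d_j\geq2$, then $\chi_P$ is not congruence.
\end{lem}

\begin{proof}
Suppose that $\chi_P$ is trivial on $\Gamma(L)$, where we may assume $4g\prod d_j\mid L$. Let $v>0$ be prime to $L$. Every class in $(\Z/v\Z)^\times$ has a representative $u\equiv0\pmod L$, and primitive vectors that are congruent modulo $L$ are equivalent under $\Gamma(L)$. By \eqref{eq:Phi}, $\Phi_P(u/v)$ is therefore independent of $u$. In other words, if $f(u)=S(u/v)\bmod g$ and $[d]$ acts by $f(u)\mapsto f(du)$, then $Pf$ is constant.

As $g\geq3$, there is a prime $p\nmid L$ with $p\equiv1\pmod4$ and $g\nmid(p-1)/2$. Take $v$ to be a large power of $p$. The element $\sigma=1+v/p$ of $(\Z/v\Z)^\times$ has order $p$, and it is a power of each $d_j$. Hence $([\sigma]-1)^{k+1}f=0$. Since $p$ is invertible modulo $g$, this forces $[\sigma]f=f$. So $S(1/v+h/p)\bmod g$ is independent of $h\in\Z$.

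For $p\nmid h$ we claim that
\[ S(1/v+h/p)=S(1/v)+S(h/p)-\frac{v(p^2-1)}{8p^2}. \]
Indeed, let $0<j<v/2$ and $\la jh/p\ra=n/p$. Then $\la j/v+jh/p\ra$ equals $j/v+n/p$, less $1$ if $j>v/2-nv/p$. For each $n$ with $0<n<p/2$, the correction applies to $nv/p^2$ values of $j$. The terms $n/p$ add up to $S(h/p)$, because $(v-1)/2\equiv(p-1)/2\pmod p$. This proves the claim.

Taking $h=\pm2$ gives $2S(2/p)\equiv0\pmod g$. But $pS(2/p)=-1+2-3+\dots+(p-1)/2=(p-1)/4$, which contradicts the choice of $p$.
\end{proof}

\section{Cancellation}

We now prove that $\Phi_P$ has cancellation over fractions for two special kinds of $P$, with a power saving that survives as the level grows.

Let $\Gamma\leq\Gamma_0(4)$ be a congruence subgroup, and let $\pi$ be a finite-dimensional unitary representation of $\Gamma$. Define $\gap(\pi)$ to be the infimum of $\int|df|^2/\int|f|^2$ over the nonzero square-integrable $\pi$-equivariant functions $f$ on $\calH$. The integrals are over $\Gamma\backslash\calH$, and $\gap(\pi)=\infty$ if there is no such $f$. Selberg's theorem \cite{Selberg} says that $\gap(\pi)\geq3/16$ if $\pi$ is congruence and has no invariant vector.

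For a unitary character $\chi$, let $\gap^*(\chi)$ be the infimum of the gaps of its restrictions to congruence subgroups. Restriction does not increase the gap, so $\gap^*(\chi)$ is unchanged by restriction. We therefore identify characters that agree on a congruence subgroup. The group $\GL_2^+(\Q)$ then acts on characters by $(\chi|h)(\gamma)=\chi(h\gamma h^{-1})$. This action preserves $\gap^*$, because $h$ is an isometry of $\calH$.

\begin{lem}\label{lem:gap}
Let $\chi,\chi'$ be unitary characters of $\Gamma$.
\begin{enumerate}
\item[(a)] If $\tau$ is an irreducible congruence representation of $\Gamma$ with $\dim\tau\geq2$, then $\gap(\chi\otimes\tau)\geq1/96$.
\item[(b)] If $\gap^*(\chi),\gap^*(\chi')<\epsilon$ and $\epsilon$ is below an absolute constant, then $\gap^*(\chi\chi')\ll\epsilon$.
\item[(c)] If $\chi^n=1$ and $\chi$ is not congruence, then $\gap^*(\chi)\gg(n[\SL_2(\Z):\Gamma])^{-2}$.
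\end{enumerate}
\end{lem}

\begin{proof}
(a) We use a tensor square argument familiar from the theory of property (T). Let $f$ be equivariant for $\chi\otimes\tau$, and let $F$ be the traceless part of the matrix $ff^*/|f|$. Then $F$ is equivariant for the traceless part of $\tau\otimes\bar\tau$, which is congruence and has no invariant vector. Moreover $|F|^2=(1-1/\dim\tau)|f|^2\geq|f|^2/2$ and $|dF|\leq3|df|$. Apply Selberg's theorem to $F$.

(b) On a common congruence quotient, scaled to have mass $1$, choose equivariant $f,f'$ of norm $1$ and energy less than $\epsilon$. Selberg's theorem shows that the invariant functions $|f|$ and $|f'|$ are within $O(\sqrt\epsilon)$ of $1$ in $L^2$. So the $\chi\chi'$-equivariant function $ff'/\max(|f|,|f'|)$ has norm $1-O(\sqrt\epsilon)$, and its energy is $O(\epsilon)$.

(c) By inducing from congruence subgroups, it suffices to bound $\gap(\chi\otimes\tau)$ for irreducible congruence $\tau$. By (a), we may assume that $\tau$ is a character. If $\tau^n\neq1$, the map $f\mapsto f^n/|f|^{n-1}$ gives $n^2\gap(\chi\tau)\geq\gap(\tau^n)\geq3/16$. If $\tau^n=1$, then $\chi\tau$ is nontrivial of order dividing $n$. An equivariant function is then a function of mean zero on a connected cover of $\Gamma_0(4)\backslash\calH$ of area $O(n[\SL_2(\Z):\Gamma])$. Closed geodesics on such covers have length bounded below, so the Cheeger constant is $\gg1/\text{area}$. Cheeger's inequality finishes the proof.
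\end{proof}

\begin{lem}\label{lem:isolate}
Let $N$ be squarefree and prime to $6$, and let $P=\pm P_N\prod_j([3^{e_j}]-1)$ with all $e_j\geq1$. Then $\gap^*(\chi_P)\geq(gN)^{-C}$.
\end{lem}

\begin{proof}
Let $\chi_0=\chi_{P_N}$, a character of $\Gamma_0(4N)$. Then $\chi_P$ is $\chi_0^{\pm1}$ times a product of powers of the characters $\chi_0|D_{3^e}$ with $e\geq1$. Let $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $U=\left(\begin{smallmatrix}1&1/3\\0&1\end{smallmatrix}\right)$. Since $D_{3^e}U=T^{3^{e-1}}D_{3^e}$, each $\chi_0|D_{3^e}$ with $e\geq1$ is fixed by $U$. The matrix $3U$ is primitive and upper triangular of determinant $9$, so $3U=\gamma_1D_9\gamma_2$ with $\gamma_1,\gamma_2\in\Gamma_0(4N)$ \cite[Lemma 4.5.2]{Miyake}. Consequently
\[ (\chi_P|U)\,\overline{\chi_P}=\bigl((\chi_0|U)\,\overline{\chi_0}\bigr)^{\pm1}=(\chi_{P'}|\gamma_2)^{\pm1},\qquad P'=P_N([9]-1). \]
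The character $\chi_{P'}$ of $\Gamma_0(36N)$ has order dividing $4g$, and it is not congruence by Lemma \ref{lem:noncong}. The result follows from parts (b) and (c) of Lemma \ref{lem:gap}.
\end{proof}

\begin{prop}\label{prop:cancel}
Suppose that either
\begin{enumerate}
\item[(i)] $P$ is as in Lemma \textup{\ref{lem:isolate}}, and $\delta=(gN)^{-C}$; or
\item[(ii)] $g\nmid6\Lambda(P)$, and $\delta=1/96$.
\end{enumerate}
Let $L$ be a multiple of $g$ and of every $d$ occurring in $P$. Let $f\colon\Z\to[0,1]$ have period $4L$ and be supported on integers prime to $2g$. Then for $X\geq1$,
\[ \sum_{X<v\leq2X}f(v)\sum_{u\in(\Z/v\Z)^\times}\Phi_P(u/v)\ll L^CX^{2-\kappa\delta}. \]
\end{prop}

\begin{proof}
Let $\Gamma=\Gamma_0(4L)$. On primitive column vectors define
\[ F(u,v)=f(v)\Phi_P(u/v),\qquad F_1(u,v)=f(v)\,\e_{4g}(-t\Lambda(P)u/v), \]
both being zero if $\gcd(v,2g)>1$. The $\Gamma$-translates of $F_1$ span a representation $\tau$ that factors through the upper triangular subgroup of $\SL_2(\Z/4L\Z)$. By \eqref{eq:Phi}, those of $F$ span $\pi=\overline{\chi_P}\otimes\tau$.

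We claim that $\gap(\pi)\geq\delta$. In case (i) this follows from Lemma \ref{lem:isolate}, on restricting to $\Gamma(4L)$. In case (ii), each translate of $F_1$ is an eigenvector of $T$, with eigenvalue of order $4g/\gcd(4g,\Lambda(P))$. This order does not divide $24$. But in the upper triangular group, $T$ is conjugate to $T^{n^2}$ for every unit $n$, so every character of that group is trivial on $T^{24}$. Hence $\tau$ has no constituent of dimension $1$, and Lemma \ref{lem:gap}(a) proves the claim.

We pass from the gap to the sum by the counting method of \cite{DRS,EM}. The group $\Gamma'=\Gamma(4L)\cap\ker\chi_P$ is normal in $\Gamma$ and has index $O(L^4)$ in $\SL_2(\Z)$. The quotient $\Gamma/\Gamma'$ acts on $L^2(\Gamma'\backslash\SL_2(\R))$ on the left. Let $\mathcal V$ be the sum of the isotypic components for the constituents of $\pi$. It is stable under right translation, and the Laplacian has spectrum in $[\delta,\infty)$ on its $\mathrm{SO}(2)$-fixed vectors. By Bargmann's classification, the $\lceil1/\delta\rceil$th tensor power of each irreducible constituent of $\mathcal V$ is tempered. So by \cite{CHH},
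\begin{equation}\label{eq:decay}
\int_{\Gamma'\backslash\SL_2(\R)}\Psi_1(h_1h)\overline{\Psi_2(h_1)}\,dh_1\ll\|h\|^{-\kappa\delta}\,\mathcal S(\Psi_1)\,\mathcal S(\Psi_2)
\end{equation}
for smooth $\Psi_1,\Psi_2$ with $\Psi_1\in\mathcal V$. Here $\mathcal S$ is the first-order $L^2$ Sobolev norm, and the constants are absolute.

Let $\eta\geq0$ be a bump function of integral $1$ supported within $\epsilon$ of the identity. Write $F(\gamma)$ for the value of $F$ on the first column of $\gamma$, and take
\[ \Psi_1(h)=\sum_{\gamma\in\SL_2(\Z)}F(\gamma)\eta(\gamma^{-1}h),\qquad\Psi_2(h)=\sum_{\gamma\in\Gamma'}\eta(\gamma^{-1}h). \]
Then $\Psi_1\in\mathcal V$, and both Sobolev norms are $O((L/\epsilon)^C)$. Integrate \eqref{eq:decay} over the set
\[ \mathcal B=\left\{\begin{pmatrix}u&*\\v&u'\end{pmatrix}\in\SL_2(\R):X<v\leq2X,\ 0\leq u,u'<v\right\}, \]
which has volume $\asymp X^2$ and consists of matrices of norm $\asymp X$. Unfolding gives
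\[ \sum_{\gamma\in\SL_2(\Z)}F(\gamma)\iint\eta(h_1)\eta(h_2)1_{\mathcal B}(h_1^{-1}\gamma h_2)\,dh_1\,dh_2\ll(L/\epsilon)^CX^{2-\kappa\delta}. \]
The sum we want is $\sum_\gamma F(\gamma)1_{\mathcal B}(\gamma)$. The double integral differs from $1_{\mathcal B}(\gamma)$ only if $\gamma$ is within $O(\epsilon X)$ of the boundary of $\mathcal B$. There are $O(\epsilon X^2+X)$ such $\gamma$, since either of the pairs $(u,v)$ and $(u',v)$ determines $\gamma$ up to $O(1)$ choices. It remains to take $\epsilon$ to be a small constant times a small power of $X^{-\delta}$.
\end{proof}

\section{Equidistribution}

In this section we choose a family of triples $(2,b,wn)$, with $n$ a large prime, and show that their arithmetic dimensions have no bias other than being even. Set
\[ G=\exp(s^{1.2}),\qquad z=\exp(s^{1.3}),\qquad Y=x^{1/s^{0.1}}. \]
Let $\calP_0$ and $\calP_1$ be the sets of primes in $(s^3,\exp(s^{0.9})]$ and in $(z,x^{1/s^{0.3}}]$ respectively. An \defi{index} is a pair $i=(b,w)=(b_0q,w_0w_1)$, where $q\in(Y,Y^2]$ is prime, $b_0w_0$ is a squarefree product of primes in $\calP_0$, and $w_1$ is a squarefree product of primes in $\calP_1$. By Mertens' theorem,
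\begin{equation}\label{eq:mass}
Z=\sum_i\frac1{bw}\asymp\Bigl(\frac{s^{0.9}}{\log s}\Bigr)^2\frac{\log x}{s^{1.6}},\qquad\text{so}\qquad\frac Z{\log x}\to\infty.
\end{equation}
Give $i$ the probability $1/(Zbw)$. Then $q$, $(b_0,w_0)$, and $w_1$ are independent. Any given distinct primes $\ell$ all divide $bw$ with probability at most $\prod(2/\ell)$. Put
\[ M_i=\frac{\phi(bw)(b+\mu(b))}8,\qquad\alpha_i=\frac{M_i}b,\qquad B_i(n)=\sum_{d\mid w}\mu(w/d)S_b(dn). \]
The modulus $Q$ of Theorem B is fixed from now on.

\begin{defn}
An index is \defi{good} if the following hold.
\begin{enumerate}
\item[(G1)] $b_0w_0\leq\exp(s^{0.95})$, $w_1\leq x^{1/s^{0.2}}$, $\omega(w_1)\geq4$, and $\omega(bw)\leq2s$.
\item[(G2)] $\gcd(M_i,b)=1$, $\Omega(M_i)\leq s^4$, and the part of $M_i$ composed of primes up to $s^{20}$ is at most $G^{1/2}$.
\item[(G3)] $|\sum_{\ell\in\calP_1}\xi(\ell)/\ell|\leq z^{-1/30}$ for each Dirichlet character $\xi$ modulo $b$ whose conductor is divisible by $q$.
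\item[(G4)] $|\pi(X;bQ,u)-\operatorname{li}(X)/\phi(bQ)|\leq X/(b\log^3x)$ for all $u$ prime to $bQ$ and all $X\in[x^{1/2},x]$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:good}
An index is good with probability $1-o(1)$.
\end{lem}

\begin{proof}
Condition (G1) follows from Markov's inequality for $\log(b_0w_0)$ and $\log w_1$, and Chebyshev's inequality for the numbers of prime factors. Assume it from now on.

By \eqref{eq:BT}, a prime of $b_0$ divides $\phi(bw)$ with probability $\ll\sum_{p>s^3}s/p^2=o(1)$, and $q$ never does. Next, $\sum_{n\leq x}(3/2)^{\Omega(n)}/n\ll\log^2x$, so the integers $n\leq x$ with $\Omega(n)>s^2$ have reciprocal sum $o(1)$. Thus with probability $1-o(1)$, each of the numbers $b+\mu(b)$ and $\ell-1$, for $\ell\mid bw$, has at most $s^2$ prime factors. Again by \eqref{eq:BT}, the logarithm of the part of $M_i$ composed of primes up to $s^{20}$ has mean $O(s\log s)$. This gives (G2).

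For (G3) we use Linnik's device of taking high moments. Let $V\geq z$, let $\Sigma_V(\xi)$ be the sum of $\xi(\ell)/\ell$ over a nonempty block $\calP_1\cap(V,2V]$, and let $j$ be least with $(2V)^j\geq Y^{4.2}$. The large sieve, over primitive characters of conductor at most $Y^{2.1}$, gives
\[ \sum_\xi|\Sigma_V(\xi)|^{2j}\ll(2V)^j\,j!\,V^{-j}\leq V^{j/20}, \]
since $2j\leq\log x\leq V^{1/20}$. So $|\Sigma_V(\xi)|>V^{-1/20}$ for at most $O(V^{3j/20})\leq Y^{0.7}$ characters. Summing over dyadic $V$, we see that (G3) fails for $O(Y^{0.7}\log x)$ primes $q$. Each has probability $O(1/Y)$.

Finally, by the Bombieri--Vinogradov theorem, the $b$ that violate (G4) with $X$ in a given dyadic range satisfy $\sum1/b\ll\log^{-2}x$. There are $O(\log x)$ ranges.
\end{proof}

From now on all indices are good, and $\EE_i$ denotes the sum over good indices with weights $1/(Zbw)$. For such an index, $M_i$ is an even integer, $b_0w=Y^{o(1)}$, and
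\begin{equation}\label{eq:slope}
\alpha_i=(1+o(1))\,bw/8=x^{o(1)}.
\end{equation}
For integers $n$ prime to $b$, put
\begin{equation}\label{eq:ri}
r_i(n)=\alpha_i(n-1)+B_i(n)-B_i(1).
\end{equation}
If $n\nmid2bw$ is prime, then $r_i(n)=\adim(2,b,wn)$ by Lemma \ref{lem:formula}, and this is even by Theorem \ref{thm:parity}. Since $r_i(n+b)=r_i(n)+M_i$, every value of $r_i$ is an even integer.

For a reduced fraction $t/g$, let $\widehat B_i(t/g)$ be the mean of $\e_g(tB_i(n))$ over $n\in(\Z/b\Z)^\times$ if $\gcd(g,b)=1$, and let it be $0$ otherwise.

\begin{prop}\label{prop:equi}
For $3\leq g\leq G^4$,
\[ \sum_{t\in(\Z/g\Z)^\times}\EE_i\,|\widehat B_i(t/g)|^2\ll(\log x)^{-1/4}s^{-4\omega(g)}. \]
\end{prop}

\begin{proof}
Fix $t$, and fix $b_0,w_0$ as in (G1) with $\gcd(g,b_0)=1$. Put $N=b_0w_0=(\log x)^{o(1)}$. Write $\partial_{h,h'}F(n)=F(hn)\overline{F(h'n)}$; these operators commute. If $w_1=\ell_1\cdots\ell_k$, then
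\[ \e_g(tB_i(2n))=\partial_{\ell_1,1}\cdots\partial_{\ell_k,1}F(n),\qquad\text{where }F(n)=\e_g\Bigl(t\sum_{d\mid w_0}\mu(w_0/d)S_b(2dn)\Bigr). \]
The sum over $w_1$ with $k$ prime factors is at most $1/k!$ times the sum over all $k$-tuples from $\calP_1$. Also $\exp(\sum_{\calP_1}1/\ell)\ll\prod_{\calP_1}(1+1/\ell)$. So it suffices to estimate, uniformly for $k\leq2s$,
\begin{equation}\label{eq:target}
\sum_q\frac1q\,\EE_{\ell_1,\dots,\ell_k}\bigl|\EE_n\,\partial_{\ell_1,1}\cdots\partial_{\ell_k,1}F(n)\bigr|^2.
\end{equation}
Here $q$ satisfies (G3), $n$ is uniform in $(\Z/b\Z)^\times$, and the $\ell_j\in\calP_1$ are independent with probabilities proportional to $1/\ell_j$.

\subsubsection*{Step 1: changing the directions}
Let $h$ be a random positive integer, to be chosen below, with $h\equiv1\pmod{b_0}$ and all prime factors less than $Y$. Let $h'$ be an independent copy. For a function $F'$ of modulus $1$ on $(\Z/b\Z)^\times$, let $\mathcal N(F')$ be the sum of $|\widehat{F'}(\xi)|^2$ over the characters $\xi$ of conductor dividing $b_0$. These characters are trivial on $h$. Parseval's identity and (G3) give
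\[ |\EE_nF'|^2\leq\mathcal N(F'),\qquad|\EE_\ell\EE_n\partial_{\ell,1}F'|\leq\mathcal N(F')+z^{-1/30},\qquad\mathcal N(F')\leq\EE_{h,h'}\EE_n\partial_{h,h'}F'. \]
Apply the first and third inequalities once. Then apply the second and third to each $\ell_j$ in turn, holding the other directions fixed. The expectation in \eqref{eq:target} is thus at most
\[ \EE_{\mathbf h}\EE_n\,\partial_{\mathbf h}F(n)+kz^{-1/30},\qquad\partial_{\mathbf h}=\partial_{h_0,h_0'}\cdots\partial_{h_k,h_k'}, \]
where $\mathbf h$ consists of $2k+2$ independent copies of $h$.

The terms of $S_b$ with denominator dividing $b_0$ are annihilated by $\partial_{\mathbf h}$. The remaining terms give $\partial_{\mathbf h}F(n)=(\partial_{\mathbf h}\Phi)(n/b)$, where $\Phi=\Phi_{\mu(b_0)P_N}$.

\subsubsection*{Step 2: removing the primality of $q$}
For any $v$ prime to $6g$, put
\[ K(v)=\EE_{\mathbf h}\sum_{u\in(\Z/v\Z)^\times}(\partial_{\mathbf h}\Phi)(u/v). \]
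The average over $h_0,h_0'$ is a squared absolute value, so $K(v)\geq0$. Let $J=\lceil(\log x)^{3/4}\rceil$, and let $\nu(n)=(\sum_{d\mid n}\nu_d)^2$ be Selberg's majorant, with $\nu_1=1$, $|\nu_d|\leq1$, and $d\leq\exp(J)$. For $X\in[Y,Y^2]$ we have $\sum_{X<n\leq2X}\nu(n)\ll X/J$. Since $\phi(b_0)\gg b_0$,
\begin{equation}\label{eq:majorized}
\sum_{X<q\leq2X}\frac{K(b_0q)}{q\,\phi(b_0q)}\ll\frac1{b_0X^2}\sum_{\substack{X<n\leq2X\\ \gcd(n,6g)=1}}\nu(n)K(b_0n).
\end{equation}

Fix $\mathbf h$. Let $\tilde h_j,\tilde h_j'$ be obtained from $h_j,h_j'$ by cancelling all common powers of primes dividing $6g$. These primes are units modulo $v$. So a change of the variable $u$ replaces $\partial_{\mathbf h}\Phi$ in the definition of $K(v)$ by $\Phi_P$, where
\[ P=\pm P_N\prod_{j=0}^k([\tilde h_j]-[\tilde h_j']). \]
Call $\mathbf h$ \defi{degenerate} if $P$ satisfies neither (i) nor (ii) of Proposition \ref{prop:cancel}, and let $\epsilon_g$ be the probability of this. The degenerate $\mathbf h$ contribute $O(\epsilon_g/J)$ to the right side of \eqref{eq:majorized}.

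For the other $\mathbf h$, expand $\nu$ and apply Proposition \ref{prop:cancel} to each of the at most $\exp(2J)$ terms. Both of our choices of $h$ will satisfy $\log h\leq J(\log x)^{o(1)}$. So we have
\[ \log L\leq(\log x)^{3/4+o(1)},\qquad\delta\geq(\log x)^{-o(1)},\qquad\log X=(\log x)^{1-o(1)}, \]
where for the bound on $\delta$ we note that (i) will be needed only when $g\leq6N$. These $\mathbf h$ therefore contribute $O(\exp(-\sqrt{\log x}))$. Summing over dyadic $X$, we find that \eqref{eq:target} is $O((\log x)^{1/4}\epsilon_g+sz^{-1/30})$.

The second term is negligible even after summing over $t$, because $g\,s^{4\omega(g)}\log x=z^{o(1)}$. It remains to choose $h$ so that
\begin{equation}\label{eq:degen}
g\,\epsilon_g\leq J^{-1}(\log x)^{o(1)}s^{-4\omega(g)}.
\end{equation}

\subsubsection*{Case $g\mid6\phi(N)$}
Take $h=3^{\phi(b_0)e}$, with $e$ uniform in $\{1,\dots,J\}$. Condition (i) holds unless $h_j=h_j'$ for some $j$, so $\epsilon_g\leq(k+1)/J$. Since $\log g\ll s^{0.95}$, this gives \eqref{eq:degen}.

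\subsubsection*{Case $g\nmid6\phi(N)$}
Here we use only condition (ii), and count every $\mathbf h$ that fails it as degenerate. Put $g_1=g/\gcd(g,6\phi(N))>1$. Take
\[ h=\rho\prod_{p\mid g}p^{\phi(b_0)e_p}. \]
The $e_p$ are uniform in $\{1,\dots,J\}$, and $\rho$ is uniform among the integers in $[1,b_0g]$ that are prime to $g$ and congruent to $1$ modulo $b_0$. All these choices are independent. We have $\Lambda(P)=\pm\phi(N)\prod_j(\tilde h_j-\tilde h_j')$, so (ii) holds unless $g_1\mid\prod_j(\tilde h_j-\tilde h_j')$.

A divisor $d$ of $g$ can divide $\tilde h_j-\tilde h_j'$ only if the two exponents $e_p$ agree for every $p\mid d$. Given that they do, it divides with probability $1/\phi(d)$. Therefore
\[ \epsilon_g\leq\sum_{d_0\cdots d_k=g_1}\ \prod_{j=0}^k\frac{(2/J)^{\omega(d_j)}}{d_j}\leq\frac1{g_1}\prod_{p^e\parallel g_1}\Bigl(\Bigl(1+\frac{2e}J\Bigr)^{k+1}-1\Bigr)\leq\frac1{g_1}\Bigl(\frac{s^3}J\Bigr)^{\omega(g_1)}, \]
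since $e\ll s^{1.2}$ and $k\leq2s$. Now $g/g_1\leq6N$, $\omega(g_1)\geq1$, and $\omega(g)\leq\omega(g_1)+O(s^{0.95})$. Again \eqref{eq:degen} follows.
\end{proof}

\section{Even arithmetic dimensions}

The goal of this section is Theorem B. Let $H=\log^6x$, and call $n$ \defi{tame} for $i$ if $|B_i(n)|\leq H$. By Lemma \ref{lem:size} and (G1), the mean of $|B_i|$ is $O(4^s\log^3x)=o(H)$. So all but a proportion $o(1)$ of the reduced classes modulo $b$ are tame.

Let $\mathcal R$ be the set of pairs $(i,n)$ such that $n\in(x^{1/2},x/\alpha_i]$ is a tame prime and $r_i(n)\equiv r_0\pmod Q$. Each such $r_i(n)$ is an arithmetic dimension of size at most $x+x^{o(1)}$. Put
\[ \Sigma=\sum_i\frac x{\alpha_i\log x}. \]
By \eqref{eq:mass}, \eqref{eq:slope}, and Lemma \ref{lem:good}, we have $\Sigma\sim8xZ/\log x$ and $\Sigma/x\to\infty$.

\begin{lem}\label{lem:first}
We have $\#\mathcal R\sim2\Sigma/Q$.
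\end{lem}

\begin{proof}
Tameness and the class of $r_i(n)$ modulo $Q$ depend only on $n$ modulo $bQ$, and $\gcd(b,Q)=1$. By (G4), the index $i$ contributes $(\varrho_i+o(1))x/(\alpha_i\log x)$, where $\varrho_i$ is the proportion of $n\in(\Z/bQ\Z)^\times$ with $r_i(n)\equiv r_0\pmod Q$. Detect this congruence by additive characters. The frequencies $0$ and $1/2$ give $2/Q$. By the Chinese remainder theorem, any other frequency $t/g$ gives at most $|\widehat B_i(t/g)|$, which has mean $o(1)$ by Proposition \ref{prop:equi}.
\end{proof}

Let $R(i,i')$ be the number of $(n,n')$ with $(i,n),(i',n')\in\mathcal R$ and $r_i(n)=r_{i'}(n')$. Define $R^*(i,i')$ by
\[ R(i,i')=\frac{x}{\alpha_i\alpha_{i'}\log^2x}\,R^*(i,i'). \]
By \eqref{eq:slope}, the sum of $R$ over any set of pairs is $(1+o(1))\Sigma^2/x$ times the contribution of those pairs to $\EE_i\EE_{i'}R^*$. We write $i'=(b',w')$, $b'=b_0'q'$, and $D=\gcd(M_i,M_{i'})$, and we divide the pairs into three classes.

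\begin{lem}\label{lem:same}
The sum of $R(i,i')$ over the pairs with $b=b'$ equals $\#\mathcal R$.
\end{lem}

\begin{proof}
Lemma \ref{lem:size} gives $B_i(1)=\phi(b)\mu(w)\phi(w)/(8w)+O(Y^{o(1)})$. So for tame $n$,
\[ \frac{8b}{\phi(b)(b+\mu(b))}\,r_i(n)=\phi(w)(n-1)-\mu(w)\frac{\phi(w)}w+O(Y^{-1+o(1)}). \]
Suppose that $r_i(n)=r_{i'}(n')$. The two main terms have denominators $Y^{o(1)}$, so they are equal. Then $\phi(w)(n-1)-\phi(w')(n'-1)$ is an even integer of absolute value less than $2$, so it vanishes. Hence $\phi(w)/w=\phi(w')/w'$. As $w$ and $w'$ are squarefree, we get $w=w'$ and then $n=n'$.
\end{proof}

\begin{lem}\label{lem:large}
The pairs with $b\neq b'$ and $D>G$ contribute $o(1)$ to $\EE_i\EE_{i'}R^*$.
\end{lem}

\begin{proof}
We first show that, for fixed $i$ and $V\geq G$,
\begin{equation}\label{eq:tail}
\EE_{i'}1_{D>V}\ll V^{-1/12}.
\end{equation}
Suppose that $D>V$. By (G2), $M_i$ has a divisor $d>V^{1/4}$, free of primes up to $s^{20}$, that divides $b'+\mu(b')$ or $\phi(b'w')$. For given $d$, the first event has probability $O(d^{-1}\log x)$. In the second, $d$ is a product of factors that divide $\ell-1$ for distinct primes $\ell\mid b'w'$. There are at most $\Omega(d)^{\Omega(d)}$ factorizations, and $\Omega(d)\leq s^4$. So by \eqref{eq:BT} this event has probability at most $(Cs^5)^{\Omega(d)}/d$. Both bounds are $O(d^{-2/3})$. The sum of $d^{-1/3}$ over the divisors of $M_i$ free of primes up to $s^{20}$ is $O(1)$, and \eqref{eq:tail} follows.

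The fractions $M_i/b$ and $M_{i'}/b'$ are reduced, so $\alpha_i\Z+\alpha_{i'}\Z=\gamma\Z$ with $\gamma=D/\lcm(b,b')$. For the pairs $(n,n')$ counted by $R(i,i')$, the number $\alpha_in-\alpha_{i'}n'$ lies in a fixed interval of length $4H$. It therefore takes $O(1+H/\gamma)$ values, each for $O(x\gamma/(\alpha_i\alpha_{i'}))$ pairs. Thus
\[ R^*(i,i')\ll(\gamma+H)\log^2x. \]

Clearly $\gamma\leq1$ if $D\leq Y$. We claim that $\gamma\leq Y^{o(1)}$ always. If $q\neq q'$, this holds because $D\leq(M_iM_{i'})^{1/2}\leq qq'Y^{o(1)}$. If $q=q'$, then $\gcd(b+\mu(b),b'+\mu(b'))$ divides the nonzero integer $b_0'\mu(b)-b_0\mu(b')$, so $D\leq qY^{o(1)}$. By \eqref{eq:tail}, the contribution in question is $O(G^{-1/12}\log^8x+Y^{-1/12+o(1)})=o(1)$.
\end{proof}

\begin{lem}\label{lem:small}
The pairs with $b\neq b'$ and $D\leq G$ contribute at most $32/Q+o(1)$ to $\EE_i\EE_{i'}R^*$.
\end{lem}

\begin{proof}
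Let $W_i=W/\gcd(W,b)$. Since $\log G/\log\log x\to\infty$, the fundamental lemma provides a nonnegative function
\[ \theta_i(n)=\frac{W_i}{\phi(W_i)}\sum_{\substack{d\mid\gcd(n,W_i)\\ d\leq G}}\theta_{i,d},\qquad\theta_{i,1}=1,\quad|\theta_{i,d}|\leq1, \]
with mean $1+o(1)$. Define a periodic function on $\Z$ by
\[ f_i(r)=\alpha_i\frac b{\phi(b)}\sum_{\substack{\gcd(n,b)=1\\ r_i(n)=r}}\theta_i(n). \]

Let $K=QM_iM_{i'}$. The set of integer solutions of $r_i(n)=r_{i'}(n')\equiv r_0\pmod Q$ is stable under translation by $(K/\alpha_i,K/\alpha_{i'})$, which adds $K$ to the common value. On each of the finitely many orbits, $n$ and $n'$ are linear forms in a parameter, and our range for that parameter has length at most $x/K$. If the forms are proportional, then $n/n'=\alpha_{i'}/\alpha_i$. This ratio differs from $1$ and has height $x^{o(1)}$, so $n$ and $n'$ are not both primes greater than $x^{1/2}$. Applying Lemma \ref{lem:sieve} to the other orbits and summing, we obtain
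\begin{equation}\label{eq:corr}
R^*(i,i')\leq(8+o(1))\mathop{\mathrm{mean}}_{r\in\Z}\bigl(1_{r\equiv r_0\ (Q)}\,f_i(r)f_{i'}(r)\bigr).
\end{equation}

For $\xi=t/g\in\Q/\Z$ in lowest terms, let $\widehat f_i(\xi)$ be the mean of $f_i(r)\e(\xi r)$. It equals the mean of $\theta_i(n)\e(\xi r_i(n))$ over the $n$ prime to $b$. Consider the term of $\theta_i$ belonging to $d$. Translating $n$ by $bd$ shows that it contributes nothing unless $g\mid dM_i$. In that case $g$ is prime to $b$, and by \eqref{eq:ri} and the Chinese remainder theorem the term contributes $O(s|\widehat B_i(\xi)|/d)$. Put $g_i=g/\gcd(g,M_i)$. Summing over the $d\mid W_i$ divisible by $g_i$ gives
\[ \widehat f_i(\xi)\ll s^2\,|\widehat B_i(\xi)|/g_i. \]
Let $F(\xi)=\EE_i|\widehat f_i(\xi)|$ if $g\leq G^4$, and let $F(\xi)=0$ otherwise. By Cauchy--Schwarz and Proposition \ref{prop:equi},
\begin{equation}\label{eq:l2}
\sum_{\xi\neq0,1/2}F(\xi)^2\ll s^4(\log x)^{-1/4}\,\EE_i\sum_{g\geq1}\frac{s^{-4\omega(g)}}{g_i^2}=o(1).
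\end{equation}
Here we used that the inner sum is at most $\zeta(2)\sum_{d\mid M_i}s^{-4\omega(d)}\leq\zeta(2)\exp(s^{-4}\Omega(M_i))\ll1$.

The mean in \eqref{eq:corr} is at most $Q^{-1}\sum|\widehat f_i(\xi)\widehat f_{i'}(\xi')|$, summed over the pairs with $Q\xi=Q\xi'$. In a nonzero term, both denominators divide $Qdd'D$ for some $d,d'\leq G$, so they are at most $G^4$. The contribution in question is therefore at most
\[ \frac{8+o(1)}Q\sum_{Q\xi=Q\xi'}F(\xi)F(\xi'). \]
Since $f_i\geq0$, we have $F(\xi)\leq1+o(1)$ for all $\xi$. So the four terms with $\xi,\xi'\in\{0,1/2\}$ add up to at most $4+o(1)$. The others add up to $o(1)$, by \eqref{eq:l2} and Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of Theorem \textup{B}]
Since $\Sigma/x\to\infty$, Lemmas \ref{lem:first}, \ref{lem:same}, \ref{lem:large}, and \ref{lem:small} give
\[ \sum_{i,i'}R(i,i')\leq\Bigl(\frac{32}Q+o(1)\Bigr)\frac{\Sigma^2}x. \]
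By Cauchy--Schwarz, the number of distinct values of $r_i(n)$ on $\mathcal R$ is at least
\[ \frac{(\#\mathcal R)^2}{\sum_{i,i'}R(i,i')}\geq(1+o(1))\frac x{8Q}.\qedhere \]
\end{proof}

\section{Odd arithmetic dimensions}

It remains to match the upper bound of Corollary \ref{cor:upper}. The relevant triples are sparse, so a cruder count of coincidences suffices.

\begin{proof}[Proof of Theorem \textup{A}]
Consider the triples $(a,b,n)$ of primes congruent to $3$ modulo $4$ with
\[ \frac s{100}\leq\log\log a\leq\frac s{50},\qquad\frac s{30}\leq\log\log b\leq\frac s{20},\qquad b\not\equiv\pm1\ (\mathrm{mod}\ a),\qquad x^{1/2}<n\leq\frac x{ab}. \]
There are $\gg xs^2/\log x$ of them. Their arithmetic dimensions are at most $x$, and are odd by Theorem \ref{thm:parity}. We show that these dimensions are mostly distinct.

The real places of $E$ correspond to the angles $\pi(1-2j/a)$, $\pi(1-2k/b)$, $\pi u/n$, where $0<j<a/2$, $0<k<b/2$, and $u\in(0,n)$ is odd. By \eqref{eq:beta}, such a place is ramified exactly when $\theta_-<u/n<\theta_+$, where
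\[ \theta_-=|1-2j/a-2k/b|,\qquad\theta_+=1-2|j/a-k/b|. \]
There are $n\theta_\pm/2-\la n\theta_\pm/2\ra$ positive odd $u$ below $n\theta_\pm$. Also $(\theta_+-\theta_-)/2=\min(|\la2j/a\ra|,|\la2k/b\ra|)$. Permuting the $j$ and the $k$, we find
\[ \sum_{j,k}\frac{\theta_+-\theta_-}2=\sum_{j,k}\min\Bigl(\frac ja,\frac kb\Bigr)=\int_0^{1/2}(ay-\la ay\ra)(by-\la by\ra)\,dy=\frac{(a^2-1)(b^2-1)}{24ab}, \]
because $\int_0^{1/2}\la uy\ra\la vy\ra\,dy=1/(24uv)$ for coprime odd $u,v$. Hence
\[ \adim(a,b,n)=\alpha n-\frac{(a-1)(b-1)}8+B(n), \]
where $\alpha=M/(24ab)\asymp ab$, the integer $M=(a-1)(b-1)(2ab-a-b-1)$ is prime to $ab$, and
\[ B(n)=\sum_{j,k}\sgn\Bigl(\frac12-\frac ja-\frac kb\Bigr)\saw{nj/a+nk/b}-\sum_{j,k}\sgn\Bigl(\frac ja-\frac kb\Bigr)\saw{nj/a-nk/b}. \]

Thus $B(n)$ is a signed sum of four sums $\sum_{v\bmod ab}f(v)\saw{nv/ab}$, with $v=jb\pm ka$. In each, $f$ is the indicator of three conditions, each saying that a fixed multiple of $v/ab$ lies in a given arc modulo $1$. So the Fourier coefficients of $f$ have absolute sum $O(\log^3b)$. The sum $\sum_v\e(hv/ab)\saw{nv/ab}$ vanishes if $ab\mid h$. Otherwise it is $O(|\la h\bar n/ab\ra|^{-1})$, where $\bar n$ is the inverse of $n$ modulo $ab$. It follows that $|B(n)|$ has mean $O(\log^5b)=O((\log x)^{1/4})$ on $(\Z/ab\Z)^\times$. By Brun--Titchmarsh, we may discard a proportion $o(1)$ of the triples and assume that $|B(n)|\leq H_1=(\log x)^{1/3}$.

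Since $\alpha>2H_1$, two remaining triples with the same $(a,b)$ have different dimensions. For $(a,b)\neq(a',b')$ we have $\alpha\neq\alpha'$, and
\[ \alpha\Z+\alpha'\Z=\gamma\Z,\qquad\gamma=\frac{\gcd(M,M')}{24\lcm(ab,a'b')}. \]
A coincidence of dimensions confines $\alpha n-\alpha'n'$ to $O(1+H_1/\gamma)$ values. Apply Lemma \ref{lem:sieve} to each value, noting as before that proportional forms give no prime pairs. The number of coincidences is then
\[ \ll\frac{xs^2}{\log^2x}\sum_{(a,b)\neq(a',b')}\frac{\gamma+H_1}{aba'b'}. \]

We claim that the sum is $O(H_1s^4)$. Only the terms with $\gamma>1$ need attention, and we may assume $b'\geq b$. Note that $a$, $a'$, and $\log x$ are all $b^{o(1)}$. First, $\gamma\leq b^{o(1)}$. For $b\neq b'$ this follows from $\gcd(M,M')\leq(MM')^{1/2}$. For $b=b'$ it holds because the last factors of $M$ and $M'$ have a greatest common divisor dividing $3(a-a')$. Second, $\gamma>1$ implies $\gcd(M,M')>b$. Then some divisor $d>b^{1/3}$ of $M$ divides $b'-1$ or $(2a'-1)b'-a'-1$. For given $a,b,a'$, this places $b'$ in one of $b^{o(1)}$ classes to moduli at least $b^{1/3-o(1)}$. Such $b'$ have reciprocal sum at most $b^{-1/3+o(1)}$, and the claim follows.

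So there are $o(x/\log x)$ coincidences, and our triples have $\gg xs^2/\log x$ distinct dimensions. With Theorem \ref{thm:parity} and Corollary \ref{cor:upper}, this proves the theorem.
\end{proof}

The role of parity can already be seen in the tables of \cite{NV}. For $r\leq15$, the number of compact triples in $\calT(r)$ lies between $76$ and $111$ when $r$ is odd, and between $148$ and $699$ when $r$ is even.

A uniform version of the Hardy--Littlewood conjecture predicts that Lemma \ref{lem:sieve} holds with $1$ in place of $8$. Under that hypothesis, the argument of section 6 shows that almost every even integer is an arithmetic dimension, so that the set of arithmetic dimensions has density exactly $1/2$. This suggests the following replacement for the conjecture of Nugent and Voight.

\begin{conj*}
Every positive even integer is the arithmetic dimension of a triangle group.
\end{conj*}

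\end{document}
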